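\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cX{\mathcal{X}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\e{\varepsilon}
\def\hN{\widehat{N}}

\begin{document}

\title{SPDEs with $\alpha$-stable L\'evy noise:\\ uniqueness and a sharp condition for series expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider a stochastic partial differential equation on $\bR^d$ whose noise is a strictly $\alpha$-stable L\'evy white noise multiplied by a Lipschitz function of the solution. We construct a mild solution, with moments of all orders less than $\alpha$, when the fundamental solution $G$ satisfies an $L^{\alpha}\log L$ condition and a weak decay condition. For the linear equation with symmetric noise, this solution is the sum of a series of multiple stable integrals. This extends a theorem of Balan and Jim\'enez, and we show that the logarithmic condition is necessary. For the heat, fractional heat and wave equations, we prove that the solution is unique among all mild solutions, with no restriction on moments or growth. For stable noise, this settles the uniqueness problem for the nonlinear stochastic heat equation on $\bR^d$.
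\end{abstract}

\noindent {\em MSC 2020:} Primary 60H15; Secondary 60G52, 60G60

\vspace{1mm}

\noindent {\em Keywords:} stochastic heat equation, stable random measure, multiple stable integral, pathwise uniqueness

\tableofcontents

\section{Introduction}

This article is concerned with the stochastic partial differential equation (SPDE)
\begin{equation}\label{eq}
\cL u(t,x)=\sigma(u(t,x))\dot Z(t,x),\qquad t\ge 0,\ x\in\bR^d,
\end{equation}
where $\sigma:\bR\to\bR$ is globally Lipschitz and $Z$ is a {\em strictly $\alpha$-stable random measure}, $\alpha\in(0,2)$. To define $Z$, we take a Poisson random measure $N$ on $\bR_+\times\bR^d\times\bR_0$, where $\bR_0=\bR\setminus\{0\}$, of intensity $dt\,dx\,\nu(dz)$, with
\begin{equation}\label{nu}
\nu(dz)=\alpha\big(c_+1_{\{z>0\}}+c_-1_{\{z<0\}}\big)|z|^{-\alpha-1}dz,\qquad c_\pm\ge0,\quad c_++c_-=1 .
\end{equation}
If $\alpha=1$, we assume that $c_+=c_-$. Let $\hN$ be the compensated measure. For a bounded Borel set $B$, we set
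\[
Z(B)=\int_{B\times\{|z|\le1\}}z\,d\hN+\int_{B\times\{|z|>1\}}z\,dN+b_\alpha|B|,
\]
where $b_\alpha=(c_+-c_-)\alpha/(1-\alpha)$ for $\alpha\neq1$, and $b_1=0$. The noise is symmetric if $c_+=c_-$.

The operator $\cL$ enters only through its fundamental solution $G$. We assume that $G$ is a measurable function, with $G_t(x)=0$ for $t\le0$, and we write
\[
g(t,x)=|G_t(x)|^\alpha .
\]
The initial data enter through a measurable function $u_0(t,x)$. A (mild) {\bf solution} is a predictable random field $u$ such that, for each $(t,x)$,
\begin{equation}\label{mild}
u(t,x)=u_0(t,x)+\int_0^t\int_{\bR^d}G_{t-s}(x-y)\sigma(u(s,y))Z(ds,dy)\quad\mbox{a.s.}
\end{equation}
The only integrability that we require is that the integral exists. This means that $F_{\sigma(u)}(t,x)<\infty$ a.s., where
\[
F_H(t,x):=\int_0^t\int_{\bR^d}g(t-s,x-y)|H(s,y)|^\alpha\,dy\,ds .
\]
A solution {\em on $[0,T]$} is defined in the same way, with $t\le T$. Uniqueness is always meant up to modification.

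\medskip

We call \eqref{mild} the {\em Anderson model} when $\sigma(u)=u$, $u_0=1$ and $Z$ is symmetric. In this case, formal iteration leads to the series of multiple stable integrals
\begin{equation}\label{series}
u(t,x)=1+\sum_{n\ge1}I_n(t,x),\qquad I_n(t,x)=\int f_n(\cdot,t,x)\,dZ^{\otimes n},
\end{equation}
where $f_n(t_1,x_1,\ldots,t_n,x_n,t,x)=G_{t-t_n}(x-x_n)\cdots G_{t_2-t_1}(x_2-x_1)$.

Balan and Jim\'enez \cite[Theorem 1.4]{BJ} proved that this series converges and solves the equation. They assume that $G\in L^\alpha$, together with two summability conditions on weighted $L^p$-norms of all the kernels $f_n$, for exponents $p>\alpha$. They verified these conditions for the heat equation with $\alpha<1+2/d$ and for the wave equation with $d\le2$, and left uniqueness open. Gomez \cite{Gomez} constructed related series for $\alpha\in(1,2)$, again from $L^p$-bounds with $p>\alpha$, and applied them to the long-range directed polymer.

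For the heat equation on $\bR^d$ with Lipschitz $\sigma$, Chong \cite{Chong-SPA} constructed a solution for a class of heavy-tailed noises containing the stable ones, but his method does not give uniqueness. For linear $\sigma$, Berger, Chong and Lacoin \cite{BCL} obtained existence, moment bounds, and uniqueness among solutions satisfying an additional integrability condition. Their results are formulated mainly for noise with positive jumps. Uniqueness is also known on bounded domains \cite{B14}, and for the wave equation within classes defined by local moment bounds \cite{J-wave} (see also \cite{BJQ}). These results rely on the fact that a bounded region contains only finitely many large jumps. Yang and Zhou \cite{YZ} treated nonnegative solutions for $d=1$, with one-sided noise and certain nondecreasing H\"older coefficients. For the heat equation on $\bR^d$ with stable noise and general Lipschitz $\sigma$, uniqueness is stated as an open problem in \cite{BJ} and, in October 2026, in \cite{J-2026}.

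\medskip

Our approach is to work at the exponent $\alpha$ itself. The $\alpha$-th moment of a stable integral is infinite. However, integrals $\int|u|^\alpha d\mu$ over a unit cube have moments of order $\theta<1$, and these satisfy a closed inequality (Theorem \ref{basic}). For uniqueness, we observe that the existence of the integral in \eqref{mild} at a single point already gives a weighted $L^\alpha$-bound on any solution. This bound is enough to start a contraction argument.

Several ingredients are classical. The scalar case of Theorem \ref{basic} is the weak-type inequality of Gin\'e and Marcus \cite{GM} (see also \cite{B14}). Logarithmic conditions for the $L^\alpha$-integrability of paths of stable integrals, and for the existence of double stable integrals, go back to Rosi\'nski and Woyczy\'nski \cite{RW}. Theorem \ref{basic} and Proposition \ref{nec} are versions of this phenomenon for predictable integrands. We use exponential weights in time as in \cite{FK}, and time-dependent Gaussian weights as in the deterministic theory \cite{Aronson}.

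\medskip

To state the results, we need some notation and one hypothesis. For $T>0$ and $k\in\bZ^d$, let $Q_k=k+[0,1)^d$, $B_k=[0,T]\times Q_k$ and
\[
\kappa_k(T)=\int_{B_k}g\log(e+g)\,dt\,dx .
\]

\begin{definition}\label{adm}
{\rm The kernel $G$ is {\em admissible} if for every $T>0$ there is $\theta_0\in(0,1)$ such that $\sum_k\kappa_k(T)^{\theta_0}<\infty$.}
\end{definition}

By H\"older's inequality, $G$ is admissible if for every $T$ there is $\e>0$ such that
\begin{equation}\label{suff}
\int_0^T\int_{\bR^d}g(t,x)\log\big(e+g(t,x)\big)(1+|x|)^\e\,dx\,dt<\infty .
\end{equation}
Let $\cX$ be the class of predictable fields $H$ such that, for all $T>0$ and $\theta\in(0,1)$,
\begin{equation}\label{norm}
\|H\|_{T,\theta}:=\sup_{k\in\bZ^d}\ \sup_{\mu}\ \bE\Big[\Big(\int_{B_k}|H|^\alpha d\mu\Big)^\theta\Big]<\infty,
\end{equation}
where $\mu$ ranges over all Borel probability measures on $B_k$. Since Dirac masses are allowed, a field in $\cX$ has moments of every order $r<\alpha$, bounded on $[0,T]\times\bR^d$.

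\begin{hypothesis}\label{hypW}
For every $T>0$, there is a countable family of measurable functions $W:[0,T]\times\bR^d\to[0,\infty)$ such that the sets $\{W>0\}$ cover almost all of $[0,T]\times\bR^d$, and each $W$ has the following properties.

(W1) There are $C>0$ and $(t_0,x_0)\in[0,T]\times\bR^d$ such that $W(s,y)\le C g(t_0-s,x_0-y)$ for all $(s,y)$.

(W2) For all $0\le s<t\le T$ and $x,y\in\bR^d$,
\[
W(t,x)\,g(t-s,x-y)\le W(s,y)\max\big\{|\overline G_{t-s}(x-y)|^\alpha,\ h(x)\big\},
\]
where $\overline G$ is an admissible kernel, and $h\ge0$ satisfies $\sum_k(\sup_{Q_k}h)^{\theta_0}<\infty$ for some $\theta_0\in(0,1)$. Both may depend on $W$.
\end{hypothesis}

Our main result is the following.

\begin{theorem}\label{main}
(a) If $G$ is admissible and $u_0$ is bounded on $[0,T]\times\bR^d$ for every $T$, then \eqref{mild} has a solution $u\in\cX$, which is unique in $\cX$.

(b) If $G$ is admissible, then in the Anderson model all the integrals $I_n(t,x)$ exist, and
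\begin{equation}\label{rate}
\sum_{n\ge1}\lambda^n\sup_{t\le T,\,x\in\bR^d}\bE|I_n(t,x)|^r<\infty\qquad\mbox{for all $\lambda,T>0$ and $r\in(0,\alpha)$}.
\end{equation}
For each $(t,x)$, the series \eqref{series} converges absolutely a.s., and its sum is the solution from (a).

(c) Under Hypothesis \ref{hypW}, for any $u_0$ and any $T>0$, equation \eqref{mild} has at most one solution on $[0,T]$.
\end{theorem}

If the assumptions of \cite{BJ} hold on every bounded time interval, then $G$ is admissible. In fact, it suffices that their weighted norm of the single kernel $f_2$ be finite (Proposition \ref{compare}). The next theorem shows that the logarithm in Definition \ref{adm} is exactly what is needed.

\begin{theorem}\label{sharp}
For the Anderson model, consider the following statements:

(i) $I_1(t,x)$ and $I_2(t,x)$ exist for every $(t,x)$;

(ii) there is a solution $u$ such that $F_u$ is a.s.\ locally integrable;

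(iii) $\int_0^T\int_{\bR^d}g\log(e+g)\,dx\,dt<\infty$ for every $T>0$.

\noindent (a) Each of (i) and (ii) implies that $g\log(e+g)$ is locally integrable.

\noindent (b) Suppose that for every $T$ there are $R>0$ and $\theta\in(0,1)$ with $\sum_{|k|>R}\kappa_k(T)^\theta<\infty$. Then (i), (ii) and (iii) are all equivalent to the admissibility of $G$.

\noindent (c) Suppose that $G$ has bounded support in $[0,T]\times\bR^d$ for every $T$. Then a solution exists if and only if (iii) holds.
\end{theorem}

In particular, the condition $G\in L^\alpha$, which characterizes the solvability of the equation with additive noise, does not suffice for the Anderson model (see Remark \ref{example}). Our last result covers the standard operators.

\begin{theorem}\label{appl}
The kernel $G$ is admissible and satisfies Hypothesis \ref{hypW} in each of the following cases:

(i) $\cL=\frac{\partial}{\partial t}-\frac12\Delta$ and $\alpha<1+\frac2d$;

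(ii) $\cL=\frac{\partial}{\partial t}+(-\Delta)^{\gamma/2}$ with $\gamma\in(0,2)$, and $\frac{d}{d+\gamma}<\alpha<1+\frac\gamma d$;

(iii) $\cL=\frac{\partial^2}{\partial t^2}-\Delta$ and $d\le2$.

\noindent Hence, for every Lipschitz $\sigma$ and every $u_0$ as in Theorem \ref{main}.(a), equation \eqref{mild} has exactly one solution. This solution belongs to $\cX$, and in the Anderson model it is given by \eqref{series}.
\end{theorem}

In each case, the range of $\alpha$ is the full range in which $G\in L^\alpha([0,T]\times\bR^d)$. In case (ii), the assumptions of \cite{BJ} fail for every choice of their weight (Proposition \ref{compare}). We do not treat non-stable L\'evy noise, and we do not claim that the decay in Definition \ref{adm} is optimal.

\medskip

The paper is arranged as follows. Section \ref{s-back} collects the background, and Section \ref{s-basic} contains the basic inequality. Parts (a), (b) and (c) of Theorem \ref{main} are proved in Sections \ref{s-solv}, \ref{s-series} and \ref{s-uniq}. Theorems \ref{sharp} and \ref{appl} are proved in Sections \ref{s-nec} and \ref{s-appl}. Appendix \ref{s-app} gives the comparison with \cite{BJ}.

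\medskip

We close with some conventions. The filtration $(\cF_t)$ satisfies the usual conditions, and $N$ is an $(\cF_t)$-Poisson random measure. We put $E=\bR_+\times\bR^d$ and $E_T=[0,T]\times\bR^d$. Points of $E$ are written $\xi=(t,x)$ and $\eta=(s,y)$, and $G(\xi)=G_t(x)$. The intensity of $N$ is denoted by $\pi(d\eta,dz)=d\eta\,\nu(dz)$. ``Locally integrable'' means integrable on bounded subsets of $E$. We write $L$ for the Lipschitz constant of $\sigma$. Constants $C,c>0$ may change from line to line.

\section{Background}\label{s-back}

This section recalls the facts about single and multiple stable integrals that we need.

\subsection{Stochastic integration}

From \eqref{nu}, we have $\nu(|z|>r)=r^{-\alpha}$ and
\begin{equation}\label{nu-int}
\int_{|z|\le r}|z|^q\nu(dz)=\frac{\alpha r^{q-\alpha}}{q-\alpha}\quad(q>\alpha),\qquad
\int_{r<|z|\le r'}|z|^\alpha\nu(dz)=\alpha\log\frac{r'}{r}.
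\end{equation}
If $\alpha>1$, we also have $\int_{|z|>r}|z|\nu(dz)=\frac{\alpha}{\alpha-1}r^{1-\alpha}$.

Let $\varphi$ be a predictable function on $\Omega\times E_T\times\bR_0$. By subadditivity and the Burkholder--Davis--Gundy inequality,
\begin{equation}\label{BDG}
\bE\Big|\int\varphi\,dN\Big|^q\le\bE\int|\varphi|^qd\pi\quad(q\le1),\qquad
\bE\Big|\int\varphi\,d\hN\Big|^q\le C\,\bE\int|\varphi|^qd\pi\quad(1\le q\le2).
\end{equation}
If $\int(\varphi^2\wedge1)\,d\pi<\infty$ a.s., we set
\[
J(\varphi)=\int\varphi1_{\{|\varphi|\le1\}}d\hN+\int\varphi1_{\{|\varphi|>1\}}dN .
\]
Stopping when the integral of $\varphi^2\wedge1$ reaches $\delta$ gives Lenglart's inequality:
\begin{equation}\label{lenglart}
\bP(|J(\varphi)|>\e)\le\delta(1+\e^{-2})+\bP\Big(\int(\varphi^2\wedge1)\,d\pi\ge\delta\Big).
\end{equation}

Note that $\int(|hz|^2\wedge1)\nu(dz)=\frac{2}{2-\alpha}|h|^\alpha$. By \cite[Theorems 3.5 and 4.1]{CK}, a predictable field $H$ on $E_T$ is integrable with respect to $Z$ if and only if $\int|H|^\alpha d\eta<\infty$ a.s., and then
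\begin{equation}\label{int-Z}
\int H\,dZ=J(Hz)+b_\alpha\int{\rm sgn}(H)|H|^\alpha d\eta .
\end{equation}
The right-hand side equals $\int Hz\,dN$ if $\alpha<1$, and $\int Hz\,d\hN$ if $\alpha>1$. The integral is linear and commutes with stopping. We write
\[
\cK H(\xi)=\int G(\xi-\eta)H(\eta)Z(d\eta).
\]

For integrals depending on a parameter $\xi$, we use versions which are jointly measurable, and c\`adl\`ag in the upper time limit \cite{SY}. For $\cK H$ we use a predictable version (see \cite[Lemma 6.2]{Chong-JTP}). By Fubini's theorem, two jointly measurable versions of a field a.s.\ agree $\mu$-a.e., for any fixed $\sigma$-finite $\mu$. By the compensation formula, two predictable versions a.s.\ agree at all atoms of $N$. Recall also that a.s.\ no two atoms have the same time coordinate.

\begin{lemma}\label{compens}
If $\Psi\ge0$ is predictable and $\int\Psi\,dN<\infty$ a.s., then $\int(\Psi\wedge1)\,d\pi<\infty$ a.s.
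\end{lemma}

\begin{proof}
Let $\tau_n$ be the first time $t$ at which $\int_{\{s\le t\}}(\Psi\wedge1)\,dN$ exceeds $n$. Then $\bE\int_{\{s\le\tau_n\}}(\Psi\wedge1)\,d\pi\le n+1$, and a.s.\ $\tau_n=\infty$ for large $n$.
\end{proof}

\subsection{Multiple stable integrals}\label{s-mult}

Here $Z$ is symmetric. Fix $T$ and a function $\psi>0$ with $\int_{E_T}\psi^\alpha=1$. Label the atoms $(\eta_i,z_i)$ of $N$ in $E_T\times\bR_0$ so that $\psi(\eta_i)|z_i|$ decreases. This gives the LePage representation
\[
z_i=\e_i\Gamma_i^{-1/\alpha}/\psi(\eta_i).
\]
The $\Gamma_i$ are the points of a unit Poisson process, the $\eta_i$ are i.i.d.\ with density $\psi^\alpha$, the $\e_i$ are i.i.d.\ uniform signs, and the three sequences are independent. Let $\cG=\sigma(\Gamma_i,\eta_i;\,i\ge1)$. For $\xi\in E_T$, put $S_0=1$ and
\begin{equation}\label{Sn}
S_n(\xi)=\sum_{i_1,\ldots,i_n}z_{i_1}^2\cdots z_{i_n}^2\,f_n^2(\eta_{i_1},\ldots,\eta_{i_n},\xi)=\sum_iG^2(\xi-\eta_i)S_{n-1}(\eta_i)z_i^2 .
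\end{equation}
The function $f_n$ vanishes unless the times of its arguments are strictly increasing. So each set of $n$ atoms contributes at most one nonzero term.

We use the criterion of Samorodnitsky and Taqqu \cite{ST90,ST91}, in the form recalled in \cite[Section 2.1]{BJ}: {\em $I_n(\xi)$ exists if and only if $S_n(\xi)<\infty$ a.s., and in that case}
\begin{equation}\label{lepage}
I_n(\xi)=n!\sum_{i_1<\cdots<i_n}z_{i_1}\cdots z_{i_n}\,\widetilde f_n(\eta_{i_1},\ldots,\eta_{i_n},\xi)\quad\mbox{a.s.},
\end{equation}
where $\widetilde f_n$ is the symmetrization of $f_n$ in its first $n$ arguments.

The sets $D_m=\{(\eta,z)\in E_T\times\bR_0:\psi(\eta)|z|>1/m\}$ have finite $\pi$-measure. Let $I_n^m$ and $S_n^m$ be the finite sums obtained from \eqref{lepage} and \eqref{Sn} by keeping only the atoms in $D_m$, with $I_0^m=I_0=1$. They are predictable fields, and $S_n^m\uparrow S_n$. Given $\cG$, the terms of \eqref{lepage} are orthogonal. Hence, when $I_n(\xi)$ exists,
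\begin{equation}\label{orth}
\bE\big[|I_n(\xi)-I_n^m(\xi)|^2\,\big|\,\cG\big]=S_n(\xi)-S_n^m(\xi).
\end{equation}

\section{The basic inequality}\label{s-basic}

In this section, we estimate the $L^\alpha(\mu)$-norm of a stable integral which depends on a parameter. We then specialize the estimate to admissible kernels.

\begin{theorem}\label{basic}
Let $\mu$ be a probability measure on $E_T$. Let $K:E_T\times E_T\to\bR$ and $\ell:E_T\to(0,\infty)$ be deterministic and measurable, and put
\begin{equation}\label{def-w}
w(\eta)=\ell(\eta)+\int|K(\xi,\eta)|^\alpha\log\Big(e+\frac{|K(\xi,\eta)|^\alpha}{\ell(\eta)}\Big)\mu(d\xi).
\end{equation}
Let $H$ be predictable, with $A:=\int_{E_T}w|H|^\alpha d\eta<\infty$ a.s. Then $X(\xi)=\int K(\xi,\eta)H(\eta)Z(d\eta)$ exists for $\mu$-a.e.\ $\xi$, and for $\lambda>0$ and $\theta\in(0,1)$,
\begin{align}
\bP\Big(\int|X|^\alpha d\mu>\lambda\Big)&\le C\,\bE\Big[1\wedge\frac A\lambda\Big],\label{weak}\\
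\bE\Big[\Big(\int|X|^\alpha d\mu\Big)^\theta\Big]&\le\frac{C}{1-\theta}\,\bE[A^\theta].\label{strong}
\end{align}
The constant $C$ depends only on $\alpha$.
\end{theorem}

\begin{proof}
Since $\iint|K H|^\alpha d\eta\,d\mu\le A$, the existence of $X(\xi)$ follows from Fubini's theorem. Inequality \eqref{strong} follows by integrating \eqref{weak} against $\theta\lambda^{\theta-1}d\lambda$. So we only have to prove \eqref{weak}.

\medskip

{\em Step 1 (reduction).} By scaling, we may take $\lambda=1$. Let $\tau$ be the first time at which the continuous adapted process $t\mapsto\int_{E_t}w|H|^\alpha d\eta$ reaches $1$. Replacing $H$ by $H1_{\{s\le\tau\}}$ turns $A$ into $A\wedge1$, and leaves $X$ unchanged on $\{A<1\}$. Since $\bP(A\ge1)\le\bE[1\wedge A]$, it suffices to show that
\begin{equation}\label{goal}
\bP\Big(\int|X|^\alpha d\mu>1\Big)\le C\,\bE[A]\qquad\mbox{when }A\le1.
\end{equation}

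{\em Step 2 (decomposition).} Let $\varphi_\xi(\eta,z)=K(\xi,\eta)H(\eta)z$. The predictable set
\[
\Lambda=\{(\eta,z):\ell(\eta)|H(\eta)z|^\alpha>1\}
\]
does not depend on $\xi$, and
\begin{equation}\label{large}
\bP(N(\Lambda)\neq0)\le\bE[\pi(\Lambda)]=\bE\int\ell|H|^\alpha d\eta\le\bE[A].
\end{equation}
Define three fields as follows.
\begin{itemize}
\item $X_1(\xi)$ is the integral of $\varphi_\xi1_{\{|\varphi_\xi|\le1\}}$ with respect to $N$ if $\alpha<1$, and to $\hN$ if $\alpha\ge1$.
\item $X_2(\xi)$ is the integral of $\varphi_\xi1_{\{|\varphi_\xi|>1\}}1_{\Lambda^c}$ with respect to $N$ if $\alpha\le1$, and to $\hN$ if $\alpha>1$.
\item $X_3(\xi)=-\int_\Lambda\varphi_\xi1_{\{|\varphi_\xi|>1\}}d\pi$ if $\alpha>1$, and $X_3=0$ if $\alpha\le1$.
\end{itemize}
By \eqref{int-Z}, on the event $\{N(\Lambda)=0\}$ we have $X=X_1+X_2+X_3$, $\mu$-a.e.

\medskip

{\em Step 3 (estimates).} Let $q=1$ if $\alpha<1$, and $q=2$ otherwise. By \eqref{BDG} and \eqref{nu-int}, $\bE|X_1(\xi)|^q\le C\,\bE\int|K(\xi,\eta)H(\eta)|^\alpha d\eta$. Since $q>\alpha$ and $\mu$ is a probability measure,
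\[
\bE\|X_1\|_{L^\alpha(\mu)}^q\le\bE\int|X_1|^qd\mu\le C\,\bE[A].
\]
The integrand of $X_2$ is supported by the set where $|KH|^{-1}<|z|\le\ell^{-1/\alpha}|H|^{-1}$. Using \eqref{BDG} with exponent $\alpha$, and then \eqref{nu-int}, we get
\[
\bE\int|X_2|^\alpha d\mu\le C\,\bE\iint|K(\xi,\eta)H(\eta)|^\alpha\log_+\frac{|K(\xi,\eta)|^\alpha}{\ell(\eta)}\,d\eta\,\mu(d\xi)\le C\,\bE[A].
\]
If $\alpha>1$, then $|X_3(\xi)|\le C\int|K(\xi,\eta)|\,\ell^{1-1/\alpha}|H|^\alpha d\eta$. We have $\|K(\cdot,\eta)\|_{L^\alpha(\mu)}\le w(\eta)^{1/\alpha}$ and $\ell\le w$. So Minkowski's inequality gives $\|X_3\|_{L^\alpha(\mu)}\le CA$.

If $N(\Lambda)=0$ and $\int|X|^\alpha d\mu>1$, then $\|X_i\|_{L^\alpha(\mu)}$ exceeds a constant $c=c(\alpha)>0$ for some $i$. Now \eqref{goal} follows from \eqref{large} and Markov's inequality.
\end{proof}

Taking $K=\ell=1$ in \eqref{weak}, we recover the scalar inequality
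\begin{equation}\label{scalar}
\bP\Big(\Big|\int H\,dZ\Big|>1\Big)\le C\,\bE\int|H|^\alpha d\eta .
\end{equation}

The next lemma chooses the function $\ell$ for a convolution kernel.

\begin{lemma}\label{levels}
Let $G$ be admissible, $T>0$ and $\theta\in(\theta_0,1)$. For each $\beta\ge0$ there are positive numbers $\ell_m$ and $\omega_m$, $m\in\bZ^d$, such that
\[
\sum_m\omega_m^\theta<\infty,\qquad\lim_{\beta\to\infty}\sum_m\omega_m^\theta=0,
\]
and the following holds. Let $\mu$ be a probability measure on $B_k$. Define $w$ by \eqref{def-w}, with $K(\xi,\eta)=e^{-\beta(t-s)/\alpha}G(\xi-\eta)$ and $\ell=\ell_{k-j}$ on $B_j$. Then:

(a) $\int_{B_j}w\,d\eta\le\omega_{k-j}$ for all $j$;

(b) if $\mu$ is the uniform distribution on $B_k$, then $w\le\omega_{k-j}/T$ on $B_j$, for all $j$.
\end{lemma}

\begin{proof}
Let $B_m^*=[0,T]\times(m+(-1,1)^d)$ and
\[
a_m=a_m(\beta)=e^{-\beta-|m|}+\int_{B_m^*}e^{-\beta t}g\log(e+g)\,dt\,dx .
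\]
Each $B_m^*$ is covered by $2^d$ neighbouring sets $B_i$. Hence $\sum_ma_m(0)^{\theta_0}<\infty$. Moreover, $a_m(\beta)\downarrow0$ as $\beta\to\infty$. We set
\[
\ell_m=a_m\wedge1,\qquad\omega_m=Ta_m+a_m\big(1+\log(1/\ell_m)\big).
\]
Then $\omega_m^\theta\le C(a_m^\theta+a_m^{\theta_0})$, with $C$ independent of $m$ and $\beta$. The claims about $\sum_m\omega_m^\theta$ follow by dominated convergence.

If $\xi\in B_k$, $\eta\in B_j$ and $s<t$, then $\xi-\eta\in B^*_{k-j}$. For $\ell\le1$ and $t\ge0$, we have
\[
\log(e+e^{-\beta t}g/\ell)\le\big(1+\log(1/\ell)\big)\log(e+g).
\]
We insert this bound in \eqref{def-w}. Integrating first in $\eta\in B_j$ gives (a). Integrating in $\xi$ with $\mu(d\xi)=T^{-1}1_{B_k}d\xi$ gives (b).
\end{proof}

\section{Solvability}\label{s-solv}

This section contains the proof of Theorem \ref{main}.(a). We assume that $G$ is admissible, and we fix $T>0$ and $\theta\in(\theta_0,1)$. Smaller values of $\theta$ are covered by Jensen's inequality. For $\beta\ge0$, let
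\[
\|H\|_\beta:=\|e^{-\beta t/\alpha}H\|_{T,\theta},\qquad\mbox{so that}\qquad\|H\|_\beta\le\|H\|_{T,\theta}\le e^{\beta T\theta}\|H\|_\beta .
\]
The functional $H\mapsto\|H\|_\beta^{1/(1\vee\alpha\theta)}$ is subadditive. By monotone convergence, it is also countably subadditive.

\begin{proposition}\label{contr}
If $H\in\cX$, then $\cK H(\xi)$ exists for every $\xi$, the field $F_H$ is a.s.\ locally integrable, and $\cK H\in\cX$. Moreover,
\[
\|\cK H\|_\beta\le\e(\beta)\|H\|_\beta,
\]
where $\e(\beta)$ does not depend on $H$ and tends to $0$ as $\beta\to\infty$.
\end{proposition}

\begin{proof}
Let $\mu$ be a probability measure on $B_k$, and take $K$ and $w$ from Lemma \ref{levels}. Put $H_\beta(\eta)=e^{-\beta s/\alpha}H(\eta)$ and $A=\int w|H_\beta|^\alpha d\eta$. The restriction of $w\,d\eta$ to $B_j$ is a deterministic measure of mass at most $\omega_{k-j}$. By subadditivity and \eqref{norm},
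\[
\bE[A^\theta]\le\sum_j\bE\Big[\Big(\int_{B_j}w|H_\beta|^\alpha d\eta\Big)^\theta\Big]\le\|H\|_\beta\sum_m\omega_m^\theta<\infty .
\]
We have $\int e^{-\beta t}F_H\,d\mu\le A$. Taking $\mu=\delta_\xi$ shows that $\cK H(\xi)$ exists. Taking $\mu$ uniform shows that $F_H$ is locally integrable. Finally,
\[
e^{-\beta t/\alpha}\cK H(\xi)=\int K(\xi,\eta)H_\beta(\eta)Z(d\eta),
\]
so \eqref{strong} gives the inequality with $\e(\beta)=\frac{C}{1-\theta}\sum_m\omega_m^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.(a)]
Define $v_0=u_0$ and $v_{n+1}=u_0+\cK\sigma(v_n)$. Since $\sigma$ has linear growth, all these fields belong to $\cX$. Choose $\beta$ such that $L^{\alpha\theta}\e(\beta)\le1/2$. Then
\begin{equation}\label{half}
\|\cK\sigma(v)-\cK\sigma(v')\|_\beta\le\tfrac12\|v-v'\|_\beta\qquad\mbox{for all }v,v'\in\cX .
\end{equation}
Hence $\|v_{n+1}-v_n\|_\beta\le2^{-n}\|v_1-v_0\|_\beta$, and $V=\sum_n|v_{n+1}-v_n|$ satisfies $\|V\|_\beta<\infty$. In particular, $V(\xi)<\infty$ a.s.\ for each $\xi$.

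Let $u=\lim_nv_n$ on $\{V<\infty\}$, and $u=0$ elsewhere. This field is predictable and does not depend on $T$ or $\theta$. By countable subadditivity, $u\in\cX$ and $\|u-v_n\|_\beta\to0$. Then \eqref{half} gives $\|u-u_0-\cK\sigma(u)\|_\beta=0$. Taking Dirac masses in \eqref{norm}, we obtain \eqref{mild} at every point.

If $v\in\cX$ is another solution, then \eqref{half} gives $\|u-v\|_\beta=0$. So $v$ is a modification of $u$.
\end{proof}

\section{Convergence of the series}\label{s-series}

We now prove Theorem \ref{main}.(b). Let $U_0=1$ and $U_n=\cK U_{n-1}$. By Proposition \ref{contr},
\[
\|U_n\|_{T,\theta}\le e^{\beta T\theta}\e(\beta)^n\qquad\mbox{for every }\beta\ge0.
\]
Since $\e(\beta)$ can be made arbitrarily small, \eqref{rate} holds with $U_n$ in place of $I_n$. It follows that $\sum_n|U_n(\xi)|<\infty$ a.s. In the Anderson model, the Picard iterate $v_n$ equals $U_0+\cdots+U_n$, and so $u=\sum_{n\ge0}U_n$. It remains to identify the terms.

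\begin{proposition}\label{ident}
If $G$ is admissible and $Z$ is symmetric, then $I_n(\xi)$ exists and equals $U_n(\xi)$ a.s., for all $n$ and $\xi$.
\end{proposition}

\begin{proof}
{\em Step 1 (existence).} The image of $N$ under $z\mapsto z^2$ is a Poisson random measure whose L\'evy measure has the form \eqref{nu}, with index $\alpha/2<1$ and $c_+=1$. The corresponding noise is $Z'=\sum_iz_i^2\delta_{\eta_i}$. Since $|G^2|^{\alpha/2}=g$, the kernel $G^2$ is admissible for this index.

Let $\cK'$ be the operator associated with $G^2$ and $Z'$. By \eqref{Sn} and induction, $S_n$ is a version of $(\cK')^n1$. Proposition \ref{contr}, applied with index $\alpha/2$, shows that for all $n$ and $\xi$,
\begin{equation}\label{Sfinite}
S_n(\xi)<\infty\quad\mbox{and}\quad\int g(\xi-\eta)S_n(\eta)^{\alpha/2}d\eta<\infty\qquad\mbox{a.s.}
\end{equation}
Therefore $I_n(\xi)$ exists. By \eqref{orth}, $I_n^m(\xi)\to I_n(\xi)$ in probability as $m\to\infty$.

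\medskip

{\em Step 2 (identification).} We argue by induction, the case $n=0$ being trivial. Assume that $U_{n-1}(\eta)=I_{n-1}(\eta)$ a.s.\ for every $\eta$. Fix $\xi\in E_T$, and let
\[
R_m=\int g(\xi-\eta)\big|I_{n-1}^m(\eta)-U_{n-1}(\eta)\big|^\alpha d\eta .
\]
By \eqref{orth} and Jensen's inequality,
\[
\bE[R_m\,|\,\cG]\le\int g(\xi-\eta)\big(S_{n-1}(\eta)-S_{n-1}^m(\eta)\big)^{\alpha/2}d\eta .
\]
The right-hand side tends to $0$ a.s., by \eqref{Sfinite} and dominated convergence. Hence $R_m\to0$ in probability.

Sorting the terms of $I_n^m(\xi)$ according to their latest atom, we see that
\[
I_n^m(\xi)=\int_{D_m}G(\xi-\eta)I_{n-1}^m(\eta)z\,dN .
\]
Both $\nu$ and $D_m$ are symmetric in $z$, and $\pi(D_m)<\infty$. So $J(Hz1_{D_m})=\int_{D_m}Hz\,dN$ for every predictable $H$. Consequently, $I_n^m(\xi)-U_n(\xi)=J(\varphi_m)-J(\varphi_m')$, where
\[
\varphi_m=G(\xi-\eta)\big(I_{n-1}^m-U_{n-1}\big)(\eta)\,z1_{D_m},\qquad\varphi'_m=G(\xi-\eta)U_{n-1}(\eta)\,z1_{D_m^c}.
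\]
We have $\int(\varphi_m^2\wedge1)\,d\pi\le CR_m$. Also, $\int((\varphi'_m)^2\wedge1)\,d\pi\to0$ a.s.\ by dominated convergence, since $F_{U_{n-1}}(\xi)<\infty$ a.s. By \eqref{lenglart}, $I_n^m(\xi)\to U_n(\xi)$ in probability. Comparing with Step 1, we get $U_n(\xi)=I_n(\xi)$ a.s.
\end{proof}

\section{Uniqueness}\label{s-uniq}

This section is devoted to the proof of Theorem \ref{main}.(c). Let $u$ and $v$ be solutions on $[0,T]$, and let $H=\sigma(u)-\sigma(v)$. Then, for every $\xi\in E_T$,
\begin{equation}\label{diff}
F_H(\xi)<\infty,\qquad u(\xi)-v(\xi)=\cK H(\xi),\qquad|H(\xi)|\le L|\cK H(\xi)|\qquad\mbox{a.s.}
\end{equation}

\begin{proposition}\label{vanish}
If $W$ satisfies (W1) and (W2), then $\int_{E_T}W|H|^\alpha d\eta=0$ a.s.
\end{proposition}

\begin{proof}
{\em Step 1 (localization).} By (W1),
\[
\int_{E_T}W|H|^\alpha d\eta\le CF_H(t_0,x_0)<\infty\quad\mbox{a.s.}
\]
Fix $n\ge1$, and let $\tau$ be the first time $t\le T$ at which $\int_{E_t}W|H|^\alpha d\eta$ reaches $n$, with $\tau=T$ if there is no such time. For $\beta\ge1$, to be chosen later, define
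\[
\widetilde H(\eta)=\big(e^{-\beta s}W(\eta)\big)^{1/\alpha}H(\eta)1_{\{s\le\tau\}},\qquad Y_k=\int_{B_k}|\widetilde H|^\alpha d\eta,\qquad Y=\sum_kY_k .
\]
Then $Y\le n$. Let
\[
K(\xi,\eta)=e^{-\beta(t-s)/\alpha}\Big(\frac{W(\xi)}{W(\eta)}\Big)^{1/\alpha}G(\xi-\eta)1_{\{W(\eta)>0\}} .
\]
By (W2), $W(\xi)g(\xi-\eta)=0$ whenever $W(\eta)=0$. Therefore
\[
K(\xi,\eta)\widetilde H(\eta)=\big(e^{-\beta t}W(\xi)\big)^{1/\alpha}G(\xi-\eta)H(\eta)1_{\{s\le\tau\}} .
\]
On $\{t\le\tau\}$, inserting the factor $1_{\{s\le\tau\}}$ does not change the integral $\cK H(\xi)$. On $\{t>\tau\}$, we have $\widetilde H(\xi)=0$. So \eqref{diff} gives, for each $\xi\in E_T$,
\begin{equation}\label{conj}
|\widetilde H(\xi)|\le L\,\Big|\int K(\xi,\eta)\widetilde H(\eta)Z(d\eta)\Big|\quad\mbox{a.s.}
\end{equation}

{\em Step 2 (an inequality on the lattice).} Fix $\theta<1$ larger than the exponents $\theta_0$ of $\overline G$ and $h$. Let $\ell_m,\omega_m$ be given by Lemma \ref{levels} for the kernel $\overline G$, and let $h_k=\sup_{Q_k}h$. By (W2), for $\xi\in B_k$,
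\[
|K(\xi,\eta)|^\alpha\le\max\big\{e^{-\beta(t-s)}|\overline G(\xi-\eta)|^\alpha,\ h_ke^{-\beta(t-s)}1_{\{s<t\}}\big\}.
\]
We apply Theorem \ref{basic} with $\mu$ uniform on $B_k$, and with $\ell=\ell_{k-j}+h_k/\beta$ on $B_j$. The expression $f\log(e+f/\ell)$ increases with $f$ and decreases with $\ell$. So we can treat the two terms of the maximum separately. For the first, we use the level $\ell_{k-j}$ and Lemma \ref{levels}.(b). For the second, we use the level $h_k/\beta$ and the bound $\int e^{-\beta(t-s)}1_{\{s<t\}}\mu(d\xi)\le1/(\beta T)$. We obtain
\[
w\le\frac{\omega_{k-j}}{T}+\delta_\beta h_k\quad\mbox{on }B_j,\qquad\mbox{where }\ \delta_\beta=\frac1\beta+\frac{\log(e+\beta)}{\beta T}.
\]
Thus $\int w|\widetilde H|^\alpha d\eta\le T^{-1}\sum_j\omega_{k-j}Y_j+\delta_\beta h_kY<\infty$. Put $a_k=\bE[Y_k^\theta]$. By \eqref{conj}, \eqref{strong} and subadditivity,
\begin{equation}\label{lattice}
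a_k\le\sum_jb_{k-j}a_j+c_k,\qquad b_m=C\omega_m^\theta,\quad c_k=C\delta_\beta^\theta h_k^\theta\,\bE[Y^\theta],
\end{equation}
where $C$ depends only on $\alpha,\theta,L$ and $T$.

\medskip

{\em Step 3 (conclusion).} Choose $\beta$ so large that $\sum_mb_m\le1/2$ and $C\delta_\beta^\theta\sum_kh_k^\theta\le1/4$. The sequence $(a_k)$ is bounded by $n^\theta$. Iterating \eqref{lattice} $p$ times, we get
\[
a_k\le\sum_{i=0}^{p-1}(b^{*i}*c)_k+2^{-p}n^\theta .
\]
We let $p\to\infty$ and then sum over $k$. This gives
\[
\bE[Y^\theta]\le\sum_ka_k\le2\sum_kc_k\le\tfrac12\bE[Y^\theta].
\]
Since $\bE[Y^\theta]\le n^\theta$, we have $Y=0$ a.s. Hence $\int_{E_\tau}W|H|^\alpha d\eta=0$ a.s. This forces $\tau=T$, and the proposition follows.
\end{proof}

By Hypothesis \ref{hypW} and Proposition \ref{vanish}, almost surely $H=0$ a.e.\ on $E_T$. Then \eqref{diff} gives $u(\xi)=v(\xi)$ a.s.\ for every $\xi\in E_T$. This proves Theorem \ref{main}.(c).

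\section{Necessity of the logarithmic condition}\label{s-nec}

In this section, we prove Theorem \ref{sharp}. We start with a deterministic lemma in the spirit of Steinhaus' theorem. Functions on $E$ are extended by zero, and $*$ denotes space-time convolution. In this notation, $F_H=g*|H|^\alpha$.

\begin{lemma}\label{stein}
Let $h_1,h_2:E\to[0,\infty]$ be measurable. Let $U,V,B\subset E$ be bounded Borel sets with $U+V\subset B$, and suppose that $m:=\int_U(h_1\wedge1)>0$. If $B'\subset B$ and $|B\setminus B'|\le m/2$, then
\[
\int_{B'}h_1*h_2\ge\frac m2\int_Vh_2 .
\]
In particular, if $h_1$ is not a.e.\ zero and $h_1*h_2<\infty$ a.e., then $h_2$ is locally integrable.
\end{lemma}

\begin{proof}
For $\zeta\in V$, we have $\int_U(h_1\wedge1)(\eta)1_{B'}(\eta+\zeta)\,d\eta\ge m-|B\setminus B'|\ge m/2$. We multiply by $h_2(\zeta)$ and integrate over $V$. For the last statement, take $B'=B\cap\{h_1*h_2\le\lambda\}$ with $\lambda$ large.
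\end{proof}

The next result holds for every noise $Z$ described in the introduction.

\begin{proposition}\label{nec}
Let $H$ be a predictable field which is not zero $\bP\otimes d\eta$-a.e. Suppose that $\cK H(\xi)$ exists for every $\xi$, and that $F_H$ and $|\cK H|^\alpha$ are a.s.\ locally integrable. Then $g\log(e+g)$ is locally integrable.
\end{proposition}

\begin{proof}
By Lemma \ref{stein}, $g$ is locally integrable. Choose a bounded set $U$ such that $m=\int_U(|H|^\alpha\wedge1)\,d\eta$ is positive with positive probability. Let $V\subset E$ be any bounded Borel set, and let $B\subset E_T$ be a bounded box containing $U+V$. For $\xi\in B$ and an integer $\lambda\ge1$, define
\[
M_r(\xi)=\int_{E_r}G(\xi-\eta)H(\eta)Z(d\eta),\qquad\rho(\xi)=\inf\{r:|M_r(\xi)|>\lambda\},
\]
and $Y(\xi)=|M_{\rho(\xi)}(\xi)|1_{\{\rho(\xi)<\infty\}}$. Note that $M_r(\xi)=\cK H(\xi)$ for $r\ge T$.

\medskip

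{\em Step 1.} We show that $\int_BY^\alpha d\xi<\infty$ a.s. Fix $\xi$, and omit it from the notation. On $\{\rho<\infty\}$ we have $Y\ge\lambda$. Let
\[
\Omega'=\{\rho<\infty,\ |M_T-M_\rho|>Y/2\}.
\]
For $D\in\cF_\rho$ with $D\subset\{\rho<\infty\}$, we apply \eqref{scalar} to the predictable field $2Y^{-1}1_D1_{\{s>\rho\}}G(\xi-\eta)H(\eta)$. This gives
\[
\bP(D\cap\Omega')\le C\,\bE\big[1_DY^{-\alpha}F_H(\xi)\big].
\]
Since $D$ is arbitrary and $Y$ is $\cF_\rho$-measurable, it follows that $\bE[Y^\alpha1_{\Omega'}]\le C\,\bE[F_H(\xi)]$. Outside $\Omega'$ we have $Y\le2|M_T|$. Therefore, if $\bE\int_BF_H\,d\xi<\infty$, then
\begin{equation}\label{Ybound}
\int_BY^\alpha d\xi\le2^\alpha\int_B|\cK H|^\alpha d\xi+R,\qquad\mbox{with }R<\infty\mbox{ a.s.}
\end{equation}
In general, we stop $H$ at the first time $r$ when $\int_B\int_{E_r}g(\xi-\eta)|H(\eta)|^\alpha d\eta\,d\xi$ reaches $n$. Then \eqref{Ybound} holds for the stopped field. On $\{\int_BF_H\,d\xi<n\}$, stopping changes neither $Y$ nor $\cK H$ on $B$. Letting $n\to\infty$ proves the claim.

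\medskip

{\em Step 2.} Write $\varphi_\xi(\eta,z)=G(\xi-\eta)H(\eta)z$. Suppose that $(\eta,z)$ is an atom of $N$ with $s\le\rho(\xi)$ and $|\varphi_\xi(\eta,z)|>2\lambda$. Then $|M_{s-}(\xi)|\le\lambda$, and $M(\xi)$ jumps by $\varphi_\xi(\eta,z)$ at time $s$. Hence $\rho(\xi)=s$ and $Y(\xi)\ge|\varphi_\xi(\eta,z)|/2$. In particular, for each $\xi$ there is a.s.\ at most one such atom. Consider the predictable function
\[
\Psi(\eta,z)=1_U(\eta)1_{\{|H(\eta)z|\le1\}}\int_B1_{\{s\le\rho(\xi)\}}|\varphi_\xi(\eta,z)|^\alpha1_{\{|\varphi_\xi(\eta,z)|>2\lambda\}}\,d\xi .
\]
By Fubini's theorem and Step 1, $\int\Psi\,dN\le2^\alpha\int_BY^\alpha d\xi<\infty$ a.s. The function $\Psi$ is bounded, because $g$ is locally integrable. So Lemma \ref{compens} gives $\int\Psi\,d\pi<\infty$ a.s. Computing the integral in $z$ by \eqref{nu-int}, we obtain
\begin{equation}\label{logint}
\int_B\int_U1_{\{s\le\rho(\xi)\}}|H(\eta)|^\alpha\,g_\lambda(\xi-\eta)\,d\eta\,d\xi<\infty\quad\mbox{a.s.},\qquad g_\lambda:=g\log_+\frac{g}{(2\lambda)^\alpha}.
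\end{equation}

{\em Step 3.} Fix an outcome for which $m>0$ and \eqref{logint} holds for all integers $\lambda$. The sets
\[
B'_\lambda=\{\xi\in B:\rho(\xi)=\infty\}=\{\xi\in B:\sup\nolimits_r|M_r(\xi)|\le\lambda\}
\]
increase to $B$, since the paths of $M(\xi)$ are c\`adl\`ag and constant after $T$. Choose $\lambda$ with $|B\setminus B'_\lambda|\le m/2$. By \eqref{logint} and Lemma \ref{stein}, with $h_1=|H|^\alpha1_U$ and $h_2=g_\lambda$, we get $\int_Vg_\lambda<\infty$. Since $\int_Vg<\infty$, we conclude that $\int_Vg\log(e+g)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We may assume that $G$ is not a.e.\ zero. We first record a property of an arbitrary solution $u$. It is not zero $\bP\otimes d\eta$-a.e., for otherwise \eqref{mild} would give $u=1$. Almost surely, $F_u<\infty$ a.e. So, by Lemma \ref{stein}, $g$ is locally integrable, and $|u|^\alpha$ is a.s.\ locally integrable.

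(a) Under (ii), Proposition \ref{nec} applies with $H=u$, because $\cK u=u-1$.

Assume (i). The existence of $I_1$ means that $g$ is integrable on each $E_T$. The existence of $I_2(\xi)$ means that $\sum_iG^2(\xi-\eta_i)S_1(\eta_i)z_i^2<\infty$ a.s. By Lemma \ref{compens}, $(g*S_1^{\alpha/2})(\xi)<\infty$ a.s., for every $\xi$. By Lemma \ref{stein}, $S_1^{\alpha/2}$ is a.s.\ locally integrable. Now $S_1=\cK'1$, in the notation of the proof of Proposition \ref{ident}, and $g*1$ is bounded on each $E_T$. We apply Proposition \ref{nec} to the $\alpha/2$-stable noise $Z'$, the kernel $G^2$ and the field $H=1$. Since $|G^2|^{\alpha/2}=g$, this gives the result.

(b) Under the stated assumption, admissibility, (iii), and the local integrability of $g\log(e+g)$ are equivalent. They follow from (i) or from (ii), by (a). They imply (i) and (ii), by Theorem \ref{main} and Proposition \ref{contr}.

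(c) For any solution $u$, the functions $g$ and $|u|^\alpha$ are locally integrable. Since $g$ has bounded support in each $E_T$, the convolution $F_u$ is locally integrable too. The claim follows from (b).
\end{proof}

\section{Applications: the heat and wave equations}\label{s-appl}

We prove Theorem \ref{appl}, one operator at a time. To check \eqref{suff}, we use the bound $g\log(e+g)\le C_\e(g+g^{1+\e})$, valid for every $\e>0$.

\subsection{Heat equation}

For $a\in[0,1)$, let
\[
G^{(a)}_t(x)=(2\pi t)^{-d/2}\exp\Big(-\frac{(1-a)|x|^2}{2t}\Big),
\]
so that $G=G^{(0)}$. For $t\le T$, we have $\int G_t^{(a)}(x)^p(1+|x|)\,dx\le Ct^{-d(p-1)/2}$. This is integrable in $t$ when $p<1+2/d$. So each $G^{(a)}$ satisfies \eqref{suff}.

For rational $a\in(0,1)$, define
\[
W(t,x)=\exp\Big(-\frac{\alpha a|x|^2}{2(aT-t)}\Big)1_{\{t<aT\}} .
\]
The sets $\{W>0\}$ cover $[0,T)\times\bR^d$. For $0\le s<aT$, we have $a/(aT-s)\ge1/(T-s)$. Hence $W(s,y)\le(2\pi T)^{\alpha d/2}g(T-s,-y)$, which is (W1). For $s<t<aT$, the Cauchy--Schwarz inequality gives
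\[
\frac{|y|^2}{aT-s}\le\frac{|x|^2}{aT-t}+\frac{|x-y|^2}{t-s}.
\]
Therefore $W(t,x)g(t-s,x-y)\le W(s,y)\,G^{(a)}_{t-s}(x-y)^\alpha$. This is (W2), with $\overline G=G^{(a)}$ and $h=0$.

\subsection{Fractional heat equation}

By \cite{BG} and scaling,
\begin{equation}\label{BG}
\frac{c\,t}{(t^{1/\gamma}+|x|)^{d+\gamma}}\le G_t(x)\le\frac{C\,t}{(t^{1/\gamma}+|x|)^{d+\gamma}} .
\end{equation}
Put $m=\alpha(d+\gamma)$, so that $m>d$. For $p\ge\alpha$, we have $\int G_t(x)^pdx\le Ct^{-d(p-1)/\gamma}$, which is integrable on $[0,T]$ if $p<1+\gamma/d$. Also, $g(t,x)\le C|x|^{-m}$ for $t\le T$. These two bounds give \eqref{suff}, for any $\e\in(0,m-d)$.

For rational $a\in(0,1)$, define
\[
W(t,x)=(1+|x|)^{-m}1_{\{t\le aT\}} .
\]
The lower bound in \eqref{BG} gives (W1), with $(t_0,x_0)=(T,0)$. To check (W2), let $s<t\le aT$. If $1+|y|\le2(1+|x|)$, then $W(t,x)\le2^mW(s,y)$. Otherwise, $|x-y|\ge(1+|y|)/2$, and so $g(t-s,x-y)\le CW(s,y)$. Thus (W2) holds with $\overline G=2^{m/\alpha}G$ and $h(x)=C(1+|x|)^{-m}$. For this function $h$, any $\theta_0\in(d/m,1)$ can be used.

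\subsection{Wave equation}

Here $G_t(x)=\frac121_{\{|x|<t\}}$ if $d=1$, and $G_t(x)=\frac1{2\pi}(t^2-|x|^2)^{-1/2}1_{\{|x|<t\}}$ if $d=2$. In both cases $G$ has bounded support in $E_T$, and belongs to $L^p(E_T)$ for all $p<2$. So \eqref{suff} holds.

For $x_0\in\mathbb{Q}^d$, let $W(t,x)=1_{\{|x-x_0|<T-t\}}$. These cones cover $[0,T)\times\bR^d$. Condition (W1) holds at the point $(T,x_0)$, since $G$ is bounded below on $\{|x|<t\le T\}$. Condition (W2) holds with $\overline G=G$ and $h=0$, by the triangle inequality. This completes the proof of Theorem \ref{appl}.

\begin{remark}\label{example}
{\rm The following kernels lie on both sides of the threshold in Theorem \ref{sharp}. For $q>0$, let
\[
G_t(x)=t^{-(d+1)/\alpha}\big(\log(e+1/t)\big)^{-q/\alpha}1_{\{|x|<t\}} .
\]
Then $\int g(t,x)\,dx=c\,t^{-1}(\log(e+1/t))^{-q}$. So $G\in L^\alpha(E_T)$ if and only if $q>1$, while $G$ is admissible if and only if $q>2$. Hypothesis \ref{hypW} holds for $q>2$, with the same cones as above.

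For $1<q\le2$, the equation with additive noise has a solution, but the Anderson model has none. For $q>2$, the Anderson model has exactly one solution, given by \eqref{series}, although $G\notin L^p(E_T)$ for every $p>\alpha$.}
\end{remark}

\appendix

\section{Comparison with the weighted $L^p$ conditions}\label{s-app}

This appendix justifies the comparisons with \cite{BJ} made in the introduction. Let $p>\alpha$, and let $\phi>0$ satisfy $\int_{\bR^d}\phi^\alpha=1$. Assumption 1.2 of \cite{BJ} is a summability condition in $n$ for the quantities
\[
K_n^{(p)}(t,x)=\int_{0<t_1<\cdots<t_n<t}\int_{(\bR^d)^n}|f_n(t_1,x_1,\ldots,t_n,x_n,t,x)|^p\prod_{i=1}^n\phi^{\alpha-p}(x_i)\,dx_i\,dt_i .
\]
In particular, it requires all of them to be finite.

\begin{proposition}\label{compare}
(a) Suppose that $G$ is not a.e.\ zero on $E_{T_0}$, and that $K_2^{(p)}(T+T_0,x)<\infty$ for all $x$. Then $\sum_k\kappa_k(T)^\theta<\infty$ for $\theta=p/(2p-\alpha)<1$.

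(b) For the fractional heat kernel, and for any $p>\alpha$, $\phi$ and $t>0$, we have $K_n^{(p)}(t,0)=\infty$ for all large $n$.
\end{proposition}

\begin{proof}
Put $a=p/\alpha-1$ and $\varrho=\phi^\alpha$. Then $|G|^p=g^{1+a}$ and $\phi^{\alpha-p}=\varrho^{-a}$. We use Jensen's inequality in the form
\begin{equation}\label{jensen}
\int_Df^{-a}\ge|D|^{1+a}\Big(\int_Df\Big)^{-a}.
\end{equation}

(a) Choose $R$ and a set $D\subset(0,T_0)\times[-R,R]^d$ of positive measure on which $g\ge c$. Choose a set $O\subset Q_0$ of positive measure on which $K_2^{(p)}(T+T_0,\cdot)$ is bounded. Taking the increments as variables, we get
\[
\infty>\int_0^T\int_{\bR^d}g^{1+a}(r,y)\int_O\varrho(x-y)^{-a}\int_D\varrho(x-y-y')^{-a}\,dr'dy'\,dx\,dy\,dr .
\]
Let $m_k$ be the integral of $\varrho$ over $-k+[-R-1,R+1]^d$. Then $0<m_k\le1$ and $\sum_km_k<\infty$. For $y\in Q_k$, we apply \eqref{jensen} to the integrals over $D$ and over $O$. With $b_k=\int_{B_k}g^{1+a}$, this gives
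\[
\sum_kb_km_k^{-2a}<\infty .
\]
In particular, $(b_k)$ is bounded. Hence $\kappa_k(T)\le C\int_{B_k}(g+g^{1+a})\le Cb_k^{1/(1+a)}$. Since $\theta=(1+a)/(1+2a)$, H\"older's inequality yields
\[
\sum_k\kappa_k(T)^\theta\le C\sum_kb_k^{\frac1{1+2a}}\le C\Big(\sum_kb_km_k^{-2a}\Big)^{\frac1{1+2a}}\Big(\sum_km_k\Big)^{\frac{2a}{1+2a}}<\infty .
\]

(b) Restrict $t_1,\ldots,t_n$ to $n$ fixed disjoint compact subintervals of $(0,t)$, and restrict all the $x_i$ to $Q_k$. By \eqref{BG} and \eqref{jensen},
\[
K_n^{(p)}(t,0)\ge c\,(1+|k|)^{-p(d+\gamma)}\Big(\int_{Q_k}\varrho\Big)^{-na},
\]
where $c>0$ does not depend on $k$. Since $\varrho$ is integrable, $\int_{Q_k}\varrho\le|k|^{-d}$ for infinitely many $k$. So the right-hand side is unbounded in $k$ as soon as $nad>p(d+\gamma)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aronson} Aronson, D. G. (1968). Non-negative solutions of linear parabolic equations. {\em Ann. Scuola Norm. Sup. Pisa} {\bf 22}, 607--694.

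\bibitem{B14} Balan, R. M. (2014). SPDEs with $\alpha$-stable L\'evy noise: a random field approach. {\em Int. J. Stoch. Anal.}, Article ID 793275.

\bibitem{BJ} Balan, R. M. and Jim\'enez, J. J. (2024). Series expansions for SPDEs with symmetric $\alpha$-stable L\'evy noise. arXiv:2409.12286.

\bibitem{BJQ} Balan, R. M., Jim\'enez, J. J. and Quer-Sardanyons, L. (2025). Global well-posedness for hyperbolic SPDEs with non-Lipschitz coefficients driven by space-time L\'evy white noise. arXiv:2511.23420.

\bibitem{BCL} Berger, Q., Chong, C. and Lacoin, H. (2023). The stochastic heat equation with multiplicative L\'evy noise: existence, moments, and intermittency. {\em Comm. Math. Phys.} {\bf 402}, 2215--2299.

\bibitem{BG} Blumenthal, R. M. and Getoor, R. K. (1960). Some theorems on stable processes. {\em Trans. Amer. Math. Soc.} {\bf 95}, 263--273.

\bibitem{Chong-JTP} Chong, C. (2017). L\'evy-driven Volterra equations in space and time. {\em J. Theoret. Probab.} {\bf 30}, 1014--1058.

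\bibitem{Chong-SPA} Chong, C. (2017). Stochastic PDEs with heavy-tailed noise. {\em Stochastic Process. Appl.} {\bf 127}, 2262--2280.

\bibitem{CK} Chong, C. and Kl\"uppelberg, C. (2015). Integrability conditions for space-time stochastic integrals: theory and applications. {\em Bernoulli} {\bf 21}, 2190--2216.

\bibitem{FK} Foondun, M. and Khoshnevisan, D. (2009). Intermittence and nonlinear parabolic stochastic partial differential equations. {\em Electron. J. Probab.} {\bf 14}, 548--568.

\bibitem{GM} Gin\'e, E. and Marcus, M. B. (1983). The central limit theorem for stochastic integrals with respect to L\'evy processes. {\em Ann. Probab.} {\bf 11}, 58--77.

\bibitem{Gomez} Gomez, G. (2026). Disordered systems and (subcritical) polynomial chaos with heavy-tail disorder. arXiv:2602.04429.

\bibitem{J-wave} Jim\'enez, J. J. (2023). Stochastic wave equation with heavy-tailed noise: uniqueness of solutions and past light-cone property. arXiv:2310.05907.

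\bibitem{J-2026} Jim\'enez, J. J. (2026). Stochastic heat equations with non-Lipschitz coefficients driven by symmetric $\alpha$-stable L\'evy white noise. arXiv:2610.04895.

\bibitem{RW} Rosi\'nski, J. and Woyczy\'nski, W. A. (1986). On It\^o stochastic integration with respect to $p$-stable motion: inner clock, integrability of sample paths, double and multiple integrals. {\em Ann. Probab.} {\bf 14}, 271--286.

\bibitem{ST90} Samorodnitsky, G. and Taqqu, M. S. (1990). Multiple stable integrals of Banach-valued functions. {\em J. Theoret. Probab.} {\bf 3}, 267--287.

\bibitem{ST91} Samorodnitsky, G. and Taqqu, M. S. (1991). Construction of multiple stable measures and integrals using LePage representation. In {\em Stable Processes and Related Topics}, Birkh\"auser, 121--141.

\bibitem{SY} Stricker, C. and Yor, M. (1978). Calcul stochastique d\'ependant d'un param\`etre. {\em Z. Wahrsch. Verw. Gebiete} {\bf 45}, 109--133.

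\bibitem{YZ} Yang, X. and Zhou, X. (2017). Pathwise uniqueness for an SPDE with H\"older continuous coefficient driven by $\alpha$-stable noise. {\em Electron. J. Probab.} {\bf 22}, no. 4, 1--48.

\end{thebibliography}

\end{document}
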